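\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\LP{\mathcal L}
\newcommand\nn{\mathbf n}
\newcommand\mm{\mathbf m}
\DeclareMathOperator\Fork{Fork}
\DeclareMathOperator\Merge{Merge}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\od{od}
\DeclareMathOperator\rev{rev}

\begin{document}

\title{The extremal eventowns of lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of lattice paths from $(0,0)$ to $(n,n)$ is even if any two of its members have an even number of edges in common. Shankar proved that such a family has at most $2^n$ members, and conjectured that the number of families attaining this bound is the Catalan number $C_n$. We prove the conjecture by showing that every extremal family comes from a noncrossing perfect matching. The proof compares the steps where a family branches when its paths are read forward with those where it branches when they are read backward. The same comparison determines, up to a polynomial factor, the size of the largest even family for every endpoint in every fixed dimension. We also show that nearly extremal families can be far from all the extremal ones, and we raise the lower bound for families with pairwise odd intersections from about $n^2/4$ to about $n^2/2$.
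\end{abstract}

\section{Introduction}

The eventown theorem of Berlekamp~\cite{Ber} and Graver~\cite{Gra} states that a family of subsets of $[2n]=\{1,2,\dots,2n\}$, all of whose sizes and pairwise intersections are even, has at most $2^n$ members. The extremal families are the binary self-dual codes of length $2n$. This theorem and its companion, the oddtown theorem, are standard examples of the use of linear algebra in combinatorics~\cite{BF}, and they have been extended to other moduli~\cite{FO} and to intersections of several sets~\cite{SV}.

Shankar~\cite{Sha} recently introduced a version of these questions for lattice paths. Let $\LP(n,n)$ be the set of paths from $(0,0)$ to $(n,n)$ with steps $(1,0)$ and $(0,1)$. We encode these steps by the letters $0$ and $1$, respectively, and we write $|P\cap Q|$ for the number of unit edges that the paths $P$ and $Q$ share. A family $\F\subseteq\LP(n,n)$ is {\em even} if $|P\cap Q|$ is even for all $P,Q\in\F$.

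Large even families arise from matchings. A perfect matching of $[2n]$ is {\em noncrossing} if it has no two arcs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. There are $C_n=\frac{1}{n+1}\binom{2n}{n}$ such matchings. For each one of them, say $M$, let
\begin{equation}\label{eq:FM}
\F_M=\{P\in\{0,1\}^{2n}: P_a\neq P_b \text{ for every arc }\{a,b\}\in M\},
\end{equation}
where $P_t$ denotes the $t$th letter of $P$. Figure~\ref{fig:matching} shows two paths in such a family. When all the arcs of $M$ are nested, $\F_M$ consists of the paths that are symmetric with respect to the line $X+Y=n$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \i in {1,...,6}{\fill (\i,0.5) circle(2pt); \draw (\i,0.5) node[below] {$\i$};}
\draw[thick] (1,0.5) to[out=75,in=105] (6,0.5);
\draw[thick] (2,0.5) arc(180:0:0.5);
\draw[thick] (4,0.5) arc(180:0:0.5);
\begin{scope}[shift={(9,0)}]
\draw[dotted] (0,0) grid (3,3);
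\draw[thick,blue] (0,1)--(0,2)--(1,2);
\draw[thick,dashed] (0,1)--(1,1)--(1,2);
\draw[ultra thick,red] (0,0)--(0,1) (1,2)--(2,2)--(2,3)--(3,3);
\end{scope}
\end{tikzpicture}
\caption{A noncrossing matching $M$, and the paths $110010$ and $101010$ of $\F_M$. Their four common edges are drawn in red.}\label{fig:matching}
\end{figure}

Shankar proved that even families have at most $2^n$ paths, and that the $\F_M$ are $C_n$ distinct even families of this size. He conjectured that there are no others~\cite[Conj.\ 4.1]{Sha}, a statement that had been verified for $n\le5$. He also proposed studying other endpoints and other moduli. Our main result, Theorem~\ref{thm:main}, proves the conjecture for all $n$.

Section~\ref{sec:prelim} introduces forks and merges, which record where a family branches in each of the two reading directions. In Section~\ref{sec:bound} we use them to extend the bound $2^n$ to every endpoint, dimension and modulus. Section~\ref{sec:extremal} contains the classification of the extremal families, followed by a construction showing that it has no stability version. In Section~\ref{sec:odd} we turn to odd intersections, and in Section~\ref{sec:open} we list what remains unsolved. Table~\ref{tab:summary} compares our results with those of~\cite{Sha}.

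\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c}
 & Shankar~\cite{Sha} & this paper & location\\ \hline\hline
number of extremal even families & at least $C_n$ & exactly $C_n$ & Thm.~\ref{thm:main}\\ \hline
upper bound for even families & endpoint $(n,n)$ & any endpoint in $\mathbb N^d$ & Thm.~\ref{thm:bound}\\ \hline
lower bound for odd families & $n^2/4+O(n)$ & $n^2/2-O(n)$ & Thm.~\ref{thm:odd}
\end{tabular}
\caption{Previous and new results on the parity of intersections of lattice paths.}\label{tab:summary}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:distance} sets up the notation for paths in any dimension. Section~\ref{sec:forks} proves two lemmas about forks and merges, which are used in Sections~\ref{sec:bound} and~\ref{sec:extremal}.

\subsection{Distances between paths}\label{sec:distance}

Let $\nn=(n_1,\dots,n_d)$ be a vector of nonnegative integers with sum $L$. Denote by $\LP(\nn)$ the set of paths from the origin to $\nn$ whose steps are standard basis vectors. We identify such a path $P$ with a word $P_1\dots P_L$ over an alphabet of $d$ letters. The alphabet is $[d]$ in general statements and $\{0,1\}$ in statements about the plane.

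Let $e_t(P)$ be the edge traversed by the $t$th step of $P$. The coordinates of its initial point have sum $t-1$, so an edge shared by two paths has the same index in both. Define the {\em distance} between $P,Q\in\LP(\nn)$ by
$$\delta(P,Q)=|\{t\in[L]:e_t(P)\ne e_t(Q)\}|=L-|P\cap Q|.$$
For $k\ge2$, a family $\F\subseteq\LP(\nn)$ is {\em $k$-divisible} if all the distances between its members are multiples of $k$. We call it {\em even} if it is $2$-divisible. This agrees with the definition in the introduction, where $L=2n$.

\subsection{Forks and merges}\label{sec:forks}

\begin{definition}\label{def:fork}
Let $\F$ be a set of words of length $L$, let $P\in\F$, and let $t\in[L]$.
\begin{enumerate}[(i)]
\item The index $t$ is a {\em fork} of $P$ if some $P'\in\F$ satisfies $P'_t\ne P_t$ and $P'_s=P_s$ for all $s<t$.
\item The index $t$ is a {\em merge} of $P$ if some $P''\in\F$ satisfies $P''_t\ne P_t$ and $P''_s=P_s$ for all $s>t$.
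\end{enumerate}
The sets of forks and merges of $P$ are denoted by $\Fork(P)$ and $\Merge(P)$.
\end{definition}

Reversing all the words in $\F$ interchanges the two notions. The next lemma is an analogue for paths of a familiar fact from the trellis theory of linear codes (see~\cite{Var} for a survey): in a binary self-orthogonal code, no coordinate is both the first nonzero position of a codeword and the last nonzero position of a codeword.

\begin{lemma}\label{lem:disjoint}
If $\F\subseteq\LP(\nn)$ is $k$-divisible for some $k\ge2$, then $\Fork(P)\cap\Merge(P)=\emptyset$ for every $P\in\F$.
\end{lemma}

\begin{proof}
Suppose that $t$ is both a fork and a merge of $P$, and take $P'$ and $P''$ as in Definition~\ref{def:fork}. Consider the contribution of each index $s$ to
\begin{equation}\label{eq:triple}
\delta(P,P')+\delta(P,P'')-\delta(P',P'').
\end{equation}
If $s<t$, then $e_s(P')=e_s(P)$, and the contribution is $0$. If $s>t$, then $e_s(P'')=e_s(P)$ because the paths have the same endpoint, and the contribution is again $0$.

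The three edges with index $t$ are distinct. Indeed, $e_t(P')$ and $e_t(P)$ leave the same point in different directions, whereas $e_t(P'')$ and $e_t(P)$ enter the same point in different directions, so that $e_t(P'')$ does not start where the other two do. Hence the contribution of $t$ is $1$. The expression~\eqref{eq:triple} therefore equals $1$, which is not a multiple of $k$.
\end{proof}

The second lemma is a weighted form of Kraft's inequality for prefix codes~\cite[Ch.\ 5]{CT}.

\begin{lemma}\label{lem:Kraft}
Let $\F$ be any set of words of length $L$ over $[d]$, and let $p:[d]\to[0,1]$ satisfy $\sum_i p(i)=1$. Then
$$\sum_{P\in\F}\ \prod_{t\in\Fork(P)}p(P_t)\le1\qquad\text{and}\qquad\sum_{P\in\F}\ \prod_{t\in\Merge(P)}p(P_t)\le1.$$
\end{lemma}

\begin{proof}
We prove the first inequality by induction on $L$. It is trivial if $L=0$ or $\F$ is empty. Otherwise, group the words by their first letter. Whether an index $t\ge2$ is a fork of $P$ depends only on the group containing $P$. By induction, the sum over each group is at most $1$ if the factor for $t=1$ is omitted. If there is only one group, then $1$ is not a fork and we are done. If there are several, then $1$ is a fork of every word, and the total is at most $\sum_i p(i)=1$.

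The second inequality follows by reversing the words.
\end{proof}

\section{The size of an even family}\label{sec:bound}

We begin with an upper bound that holds for all endpoints and all moduli.

\begin{theorem}\label{thm:bound}
Let $n_1,\dots,n_d$ be positive integers with sum $L$, and let $k\ge2$. Every $k$-divisible family $\F\subseteq\LP(\nn)$ satisfies
$$|\F|\le\prod_{i=1}^d\left(\frac{L}{n_i}\right)^{n_i/2}.$$
If $d\ge2$ and equality holds, then $\Fork(P)\cup\Merge(P)=[L]$ for every $P\in\F$.
\end{theorem}

\begin{proof}
Let $p(i)=n_i/L$ and $\pi=\prod_i p(i)^{n_i}$. For $P\in\F$, let
$$f(P)=\prod_{t\in\Fork(P)}p(P_t)\qquad\text{and}\qquad g(P)=\prod_{t\in\Merge(P)}p(P_t).$$
By Lemma~\ref{lem:disjoint}, no index appears in both products, so
\begin{equation}\label{eq:fg}
f(P)g(P)\ge\prod_{t=1}^L p(P_t)=\pi.
\end{equation}
Lemma~\ref{lem:Kraft} now gives
$$2\ge\sum_{P\in\F}\bigl(f(P)+g(P)\bigr)\ge2\sum_{P\in\F}\sqrt{f(P)g(P)}\ge2\,|\F|\sqrt{\pi},$$
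which is the stated bound. If $d\ge2$, then $p(i)<1$ for all $i$. In this case, inequality~\eqref{eq:fg} is strict whenever some index is neither a fork nor a merge of $P$.
\end{proof}

For $\nn=(n,n)$ and $k=2$, the bound is Shankar's $2^n$. His proof folds each path at its midpoint, and then combines the Cauchy--Schwarz inequality with an induction on the halves. The proof above also gives the equality condition that we will need in Section~\ref{sec:extremal}.

Let $\ev(\nn)$ denote the maximum size of an even family in $\LP(\nn)$. As in the classical eventown theorem, this maximum is roughly the square root of the number of available objects.

\begin{corollary}\label{cor:sqrt}
For positive integers $n_1,\dots,n_d$ with sum $L$,
$$(L+1)^{-3d/2}\,|\LP(\nn)|^{1/2}\le\ev(\nn)\le(L+1)^{d/2}\,|\LP(\nn)|^{1/2}.$$
\end{corollary}

\begin{proof}
For a vector $\mathbf r$ of $d$ nonnegative integers with sum $R$, let $B(\mathbf r)=\prod_{i:\,r_i>0}(R/r_i)^{r_i}$. We use the standard estimate for multinomial coefficients~\cite[Thm.\ 11.1.3]{CT},
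\begin{equation}\label{eq:types}
(R+1)^{-d}B(\mathbf r)\le|\LP(\mathbf r)|\le B(\mathbf r).
\end{equation}
Theorem~\ref{thm:bound} states that $\ev(\nn)\le B(\nn)^{1/2}$, so the upper bound follows.

For the lower bound we imitate the usual eventown made of unions of pairs. Let $m_i=\lfloor n_i/2\rfloor$, and write every letter of every word in $\LP(\mm)$ twice. Each double step joins two points with even coordinates, so two double steps either coincide or have no common edge. The resulting family in $\LP(2\mm)$ is therefore even. Appending to all its members one fixed path from $2\mm$ to $\nn$ does not change the distances. Since $B(2\mm)=B(\mm)^2$, Equation~\eqref{eq:types} gives
$$\ev(\nn)\ge|\LP(\mm)|\ge(L+1)^{-d}B(2\mm)^{1/2}\ge(L+1)^{-d}\,|\LP(2\mm)|^{1/2}.$$
Finally, $|\LP(\nn)|\le L^d\,|\LP(2\mm)|$, because each word in $\LP(\nn)$ is obtained from a word in $\LP(2\mm)$ by inserting at most $d$ prescribed letters.
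\end{proof}

\section{Extremal even families}\label{sec:extremal}

From now on all paths are in the plane. This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
The even families of size $2^n$ in $\LP(n,n)$ are precisely the families $\F_M$, where $M$ is a noncrossing perfect matching of $[2n]$. In particular, there are exactly $C_n$ of them.
\end{theorem}

Every nonempty noncrossing perfect matching has an arc $\{m,m+1\}$. In Section~\ref{sec:corner} we show how to remove two positions that behave like such an arc, and in Section~\ref{sec:first} we show that every extremal family has two such positions.

\subsection{Removing a corner}\label{sec:corner}

We say that a binary word $P$ has a {\em corner} at $m$ if $P_m\ne P_{m+1}$. An {\em antidiagonal} is a line on which $X+Y$ is constant. In the next two lemmas we allow the two paths to have different starting points, which will be useful in Section~\ref{sec:stability}.

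\begin{lemma}\label{lem:corner}
Let $P$ and $Q$ be paths of equal length whose starting points lie on a common antidiagonal. If both have a corner at $m$, then deleting the letters in positions $m$ and $m+1$ from both words preserves the parity of $|P\cap Q|$.
\end{lemma}

\begin{proof}
A common edge has the same index in both paths. The deletion fixes the edges with index less than $m$, and it translates those with index greater than $m+1$ by $(-1,-1)$. In each path, steps $m$ and $m+1$ run along two sides of a unit square, from its lower left vertex to its upper right vertex. The lower left vertices of the two squares lie on a common antidiagonal. If the squares are different, they share no edge. If they are equal, the paths share $0$ or $2$ of its edges.
\end{proof}

For paths with the same starting point, the following is due to Shankar~\cite[Sec.\ 4]{Sha}.

\begin{lemma}\label{lem:FM}
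Let $M$ be a noncrossing perfect matching of $[2n]$. Any two words in $\F_M$, drawn from starting points on a common antidiagonal, share an even number of edges. Moreover, $|\F_M|=2^n$, and $\F_M$ determines $M$.
\end{lemma}

\begin{proof}
The first statement follows by induction on $n$, applying Lemma~\ref{lem:corner} to an arc $\{m,m+1\}$ of $M$. The letters on different arcs are chosen independently, in two ways for each arc. Hence $|\F_M|=2^n$, and the arcs are the only pairs of positions whose letters differ in all the words of $\F_M$.
\end{proof}

\subsection{The first merge}\label{sec:first}

\begin{proposition}\label{prop:corner}
Let $n\ge1$, and let $\F\subseteq\LP(n,n)$ be an even family of size $2^n$. Then there is an index $m$ such that every path in $\F$ has a corner at $m$.
\end{proposition}

The proof requires some terminology and three lemmas, throughout which $\F$ is fixed. By Theorem~\ref{thm:bound}, every index is a fork or a merge of every path in $\F$. Two words in $\LP(n,n)$ cannot differ in exactly one position, so $1$ is never a merge and $2n$ is never a fork.

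Let $m+1$ be the smallest index that is a merge of some path in $\F$. Then $1\le m<2n$, and the indices $1,\dots,m$ are forks of all the paths. It follows, by induction on the length, that every binary word of length at most $m$ is a prefix of a member of $\F$.

We call the words in $\{0,1\}^m$ {\em stems}, and we draw them as paths from the origin. The {\em height} $h(z)$ of a word $z$ is its number of $1$s. A stem $z$ is {\em forced} if only one of $z0$ and $z1$ is a prefix of a member of $\F$. In that case, we denote by $\nu(z)$ the letter that follows $z$.

\begin{definition}\label{def:junction}
A {\em junction} is a pair of stems $(x,y)$ such that $x0u\in\F$ and $y1u\in\F$ for some word $u$. Its {\em height} is $h(x)=h(y)+1$. The junction is {\em simple} if $x=p1$ and $y=p0$ for some word~$p$.
\end{definition}

Junctions exist by the choice of $m$, and their heights lie in $[m]$. If $z$ is forced, then $m+1$ is not a fork of the paths beginning with $z$, so it is a merge of these paths. Consequently,
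\begin{equation}\label{eq:forced}
\text{a forced stem $z$ belongs to a junction $(z,y)$ if $\nu(z)=0$, and to a junction $(x,z)$ if $\nu(z)=1$.}
\end{equation}

Interchanging the letters $0$ and $1$ turns $\F$ into another extremal even family with the same $m$. This operation, which we call {\em complementation}, sends junctions of height $k$ to junctions of height $m+1-k$ (with the order of the stems switched), and it preserves simplicity.

\begin{lemma}\label{lem:test}
Let $(x,y)$ be a junction of height $k$, and let $\phi(z)=|x\cap z|+|y\cap z|$ for each stem $z$. If $c\in\{0,1\}$ and $zc$ is a prefix of a member of $\F$, then
\begin{equation}\label{eq:test}
\phi(z)\text{ is odd}\quad\Longleftrightarrow\quad h(z)+c=k.
\end{equation}
In particular,
\begin{enumerate}[(i)]
\item if $\phi(z)$ is odd, then $h(z)\in\{k-1,k\}$;
\item every stem of height $k-1$ or $k$ is forced.
\end{enumerate}
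\end{lemma}

\begin{proof}
Let $P=x0u$ and $P'=y1u$ be as in Definition~\ref{def:junction}, and let $Q\in\F$ begin with $zc$. The sum $|P\cap Q|+|P'\cap Q|$ is even. The first $m$ steps contribute $\phi(z)$ to this sum. The steps with index greater than $m+1$ contribute an even number, since $P$ and $P'$ coincide there.

The edges $e_{m+1}(P)$ and $e_{m+1}(P')$ are the two edges entering the point $(m+1-k,k)$. Thus, step $m+1$ contributes $1$ if $Q$ visits this point, that is, if $h(z)+c=k$, and it contributes $0$ otherwise. This proves~\eqref{eq:test}.

Part (i) follows because every stem can be followed by some letter $c$. For part (ii), note that if $h(z)\in\{k-1,k\}$, then the right-hand side of~\eqref{eq:test} holds for exactly one value of $c$, while the left-hand side does not depend on $c$.
\end{proof}

By applying part (i) to a few stems, we can restrict the shape of a junction.

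\begin{lemma}\label{lem:shape}
If a junction is not simple, then one of its stems begins with $11$ and the other one begins with $00$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a junction of height $k$ that is not simple, and define $\phi$ as in Lemma~\ref{lem:test}. Let $p$ be the longest common prefix of $x$ and $y$, let $s$ be its length, and let $r=m-s$. Write $\{x,y\}=\{U,V\}$, where $U$ begins with $p1$ and $V$ begins with $p0$. If $r=1$, the junction would be simple, so $r\ge2$. Let $a\ge1$ be the largest integer such that $p1^a$ is a prefix of $U$.

Consider the stem $z=p1^r$. After the prefix $p$, it shares exactly $a$ edges with $U$ and none with $V$, because a path that leaves a vertical line never returns to it. Hence
\begin{equation}\label{eq:a}
\phi(z)\equiv a\pmod2.
\end{equation}

We claim that $p$ contains no $0$. Suppose that it contains $j\ge1$ zeros, so that it ends at $(j,h(p))$, and consider the stem
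$$z'=1^{h(p)+1}\,0^{j}\,1^{r-1}.$$
Its first $s$ steps contribute an even number to $\phi(z')$, since $U$ and $V$ coincide there. Its step $s+1$ is horizontal and has height $h(p)+1$. This edge is not in $U$, whose step $s+1$ is vertical, nor in $V$, whose step $s+1$ is horizontal at height $h(p)$. The remaining edges of $z'$ are those of $z$. It follows that $\phi(z')\equiv a-1\pmod2$.

Thus one of $\phi(z)$ and $\phi(z')$ is odd. Both stems have height $h(p)+r$, so Lemma~\ref{lem:test}(i) gives $h(p)+r\le k=h(x)$. This forces $x=p1^r$. Since $y$ then begins with $p0$ and has height $k-1$, we get $y=p01^{r-1}$.

Now let $z''=p0^r$. After the prefix $p$, this stem shares one edge with $y$ and none with $x$, so $\phi(z'')$ is odd. However, $h(z'')=k-r\le k-2$, which contradicts Lemma~\ref{lem:test}(i). This proves the claim. By complementation, $p$ contains no $1$ either, so $p$ is empty and $m=r\ge2$.

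If $a=1$, then $\phi(1^m)$ is odd by Equation~\eqref{eq:a}. Lemma~\ref{lem:test}(i) then gives $k=m$, so $U=x=1^m$ and $a=m\ge2$, a contradiction. Therefore $U$ begins with $11$. By complementation, $V$ begins with~$00$.
\end{proof}

\begin{lemma}\label{lem:simple}
If there is a simple junction of height $k$, then every stem $z$ of height $k-1$ or $k$ is forced and satisfies $\nu(z)=1-z_m$.
\end{lemma}

\begin{proof}
The stem $z$ is forced by Lemma~\ref{lem:test}(ii). Let the junction be $(p1,p0)$. Its stems differ only in their last edges, which are the two edges leaving the endpoint of $p$. Hence $\phi(z)$ is odd if and only if $z$ visits this endpoint, that is, $h(z)-z_m=k-1$. Comparing with Equation~\eqref{eq:test},
$$\nu(z)=k-h(z)\quad\Longleftrightarrow\quad 1-z_m=k-h(z).$$
Since $\nu(z)$, $1-z_m$ and $k-h(z)$ all lie in $\{0,1\}$, the first two are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
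Let $K\subseteq[m]$ be the set of heights of simple junctions. By Lemma~\ref{lem:simple}, it is enough to prove that $K=[m]$. If $m=1$, every junction is simple and we are done, so assume that $m\ge2$.

First we show that $K$ is not empty. Take any junction, and let $k$ be its height. At least one of $k-1$ and $k$ lies in $[m-1]$; call it $\ell$. The stem $01^{\ell}0^{m-1-\ell}$ is forced by Lemma~\ref{lem:test}(ii), so it belongs to a junction by~\eqref{eq:forced}. Since this stem begins with $01$, the junction is simple by Lemma~\ref{lem:shape}.

Next, suppose that $k\in K$ and $k<m$. Let
$$z=\begin{cases}01^k0^{m-1-k}&\text{if }k\le m-2,\\ 1^{m-1}0&\text{if }k=m-1.\end{cases}$$
This stem has height $k$ and ends in $0$, so $\nu(z)=1$ by Lemma~\ref{lem:simple}. By~\eqref{eq:forced}, there is a junction $(x,z)$, and its height is $k+1$. In the first case, this junction is simple by Lemma~\ref{lem:shape}, because $z$ begins with $01$. In the second case, $x$ has height $m$, so $x=1^m$ and the junction is again simple. Thus $k+1\in K$.

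By complementation, if $k\in K$ and $k>1$, then $k-1\in K$. We conclude that $K=[m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:FM}, the $\F_M$ are $C_n$ distinct even families of size $2^n$. We prove the converse by induction on $n$, the case $n=0$ being trivial.

Let $n\ge1$, let $\F$ be an even family of size $2^n$, and let $m$ be given by Proposition~\ref{prop:corner}. Let $\F'\subseteq\LP(n-1,n-1)$ be the set of words obtained by deleting positions $m$ and $m+1$ from the members of $\F$. By Lemma~\ref{lem:corner}, $\F'$ is even, so $|\F'|\le2^{n-1}$. Each word in $\F'$ comes from at most two words in $\F$, so in fact $|\F'|=2^{n-1}$.

By induction, $\F'=\F_{M'}$ for a noncrossing perfect matching $M'$ of $[2n-2]$. Add $2$ to all the points of $M'$ that are at least $m$, and insert the arc $\{m,m+1\}$. The resulting matching $M$ is noncrossing, and $\F\subseteq\F_M$. Both families have $2^n$ members, so they are equal.
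\end{proof}

A {\em Dyck path} is a path in $\LP(n,n)$ that stays weakly above the line $Y=X$. Among these paths, the extremal family is unique.

\begin{corollary}
For $n\ge1$, an even family of Dyck paths in $\LP(n,n)$ has at most $2^{n-1}$ members. The only family of this size consists of the words $1u_1u_2\dots u_{n-1}0$ with $u_i\in\{01,10\}$ for all $i$.
\end{corollary}

\begin{proof}
All Dyck paths have the same first edge and the same last edge. Removing these edges gives an even family in $\LP(n-1,n-1)$, which proves the bound. In the case of equality, this family is some $\F_M$ by Theorem~\ref{thm:main}. In every prefix of its words, the number of $0$s exceeds the number of $1$s by at most one. If $M$ had two nested arcs, the word with $0$ at all left endpoints would violate this condition. Hence $M=\{\{1,2\},\{3,4\},\dots\}$, and this matching does give a family of Dyck paths.
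\end{proof}

\subsection{Nearly extremal families}\label{sec:stability}

One might expect an even family of size close to $2^n$ to have most of its paths in some $\F_M$. This is false, because the matching can be changed according to the height of the path at almost no cost.

\begin{proposition}\label{prop:unstable}
For every $\epsilon>0$ and all sufficiently large $n$, there is an even family $\G\subseteq\LP(n,n)$ such that $|\G|\ge(1-\epsilon)2^n$, but $|\G\cap\F_M|\le\epsilon\,2^n$ for every noncrossing perfect matching $M$ of $[2n]$.
\end{proposition}

\begin{proof}
Fix an integer $q\ge2$, let $s=2^{q-1}$, and write $n=t+s$. For $j\in[q]$, cut $[2s]$ into consecutive blocks of length $2^j$, and let $M_j$ be the matching that pairs up each block with nested arcs. If $\{a,b\}\in M_j$, then $a+b-1$ is an odd multiple of $2^j$. Hence no two of these matchings share an arc.

Color the integers periodically, with period $q(q+1)s$, as follows. For $j=1,\dots,q$ in turn, give color $j$ to $qs$ consecutive integers, and leave the next $s$ integers uncolored. Integers of different colors then differ by more than $s$. For a word $x$, let $x^*$ be obtained by reversing $x$ and interchanging $0$ and~$1$. Define
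$$\G_j=\{x\,u\,x^*: x\in\{0,1\}^t,\ h(x)\text{ has color }j,\ u\in\F_{M_j}\},\qquad \G=\G_1\cup\dots\cup\G_q.$$

To see that $\G$ is even, take two of its paths, $xux^*$ and $yvy^*$. In each path, the last $t$ edges are the mirror images of the first $t$ edges in the line $X+Y=n$. These edges therefore contribute $2|x\cap y|$ to the intersection. If $h(x)$ and $h(y)$ have the same color, the middle parts share an even number of edges by Lemma~\ref{lem:FM}. Otherwise they share none, because their $Y$-coordinates lie in the disjoint intervals $[h(x),h(x)+s]$ and $[h(y),h(y)+s]$.

As $t\to\infty$, the height of a uniformly random $x\in\{0,1\}^t$ becomes equidistributed modulo any fixed integer. It follows that $|\G_j|/2^n\to1/(q+1)$ for each $j$, and $|\G|/2^n\to q/(q+1)$.

Now let $M$ be given. We have $\G_j\subseteq\F_{N_j}$, where $N_j$ consists of a shifted copy of $M_j$ enclosed by $t$ nested arcs. The matching $M$ has at most $s$ arcs within the $2s$ middle positions. Thus, for all $j$ with at most one exception, at least $s/2$ arcs of $N_j$ are not in $M$. For such $j$, the graph $M\cup N_j$ has at most $n-s/4$ components, since each component other than a common arc contains at least two arcs of $N_j$. A word in $\F_M\cap\F_{N_j}$ is determined by one letter from each component. Therefore
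$$\frac{|\G\cap\F_M|}{2^n}\le\max_j\frac{|\G_j|}{2^n}+q\,2^{-s/4}.$$
The right-hand side does not depend on $M$, and it tends to $1/(q+1)+q\,2^{-s/4}$. Taking $q$ large enough completes the proof.
\end{proof}

\section{Odd families}\label{sec:odd}

Let $\od(n)$ be the maximum size of a family in $\LP(n,n)$ in which any two distinct paths share an odd number of edges. Shankar~\cite{Sha} proved that $\od(n)\le n(n-1)+1$, and gave the lower bounds $\od(2k)\ge k^2$ and $\od(2k+1)\ge k(k+2)$. We double the leading constant in these lower bounds.

\begin{theorem}\label{thm:odd}
For $n\ge6$,
$$\od(n)\ge(n-1)\left\lfloor\frac{n-4}{2}\right\rfloor.$$
\end{theorem}

As in Shankar's construction, each path crosses the square horizontally, except for one vertical step. His construction places this step in every other row. We change the paths near the left and right sides of the square so that consecutive rows can be used.

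\begin{proof}
For $i\ge0$, define a path from $(0,0)$ to $(2,i)$ by
$$\alpha_i=\begin{cases}1^i00&\text{if $i$ is even},\\ 1^{i-1}001&\text{if $i$ is odd}.\end{cases}$$
We claim that $|\alpha_i\cap\alpha_{i'}|$ is even for $i<i'$. If $i$ is even and $i'=i+1$, then $\alpha_i$ is a prefix of $\alpha_{i'}$ of length $i+2$. In all other cases, $\alpha_{i'}$ leaves the $Y$-axis at a height greater than $i$, and the two paths share only their first $2\lfloor i/2\rfloor$ edges.

For $1\le i\le n-1$ and odd $j$ with $3\le j\le n-3$, let
$$P_{i,j}=(1\alpha_{i-1})\;(0^{j-2}\,1\,0^{n-2-j})\;\rev(\alpha_{n-1-i})\in\LP(n,n),$$
where $\rev$ denotes reversal; see Figure~\ref{fig:odd}. There are $(n-1)\lfloor(n-4)/2\rfloor$ such paths. The edges of the first factor lie in the strip $0\le X\le2$, and those of the third factor lie in $n-2\le X\le n$. The edges of the second factor have their midpoints in $2<X<n-2$. Common edges can therefore be counted one factor at a time.

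If $j\ne j'$, then $\delta(P_{i,j},P_{i,j'})=|j-j'|+1$ is odd, so these two paths share an odd number of edges.

Now compare $P_{i,j}$ and $P_{i',j'}$ for $i<i'$. By the claim, their first factors share an odd number of edges. Their third factors are the images of $\alpha_{n-1-i}$ and $\alpha_{n-1-i'}$ under a half-turn about the center of the square, so they share an even number. Their second factors share $\max\{j'-j,0\}$ edges if $i'=i+1$, and none otherwise, which is even in both cases. The total is odd.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.45]
\draw[dotted] (0,0) grid (8,8);
\draw[thick,blue] (0,1)--(2,1)--(2,2)--(3,2)--(3,3) (5,3)--(6,3)--(6,4);
\draw[thick,dashed] (0,1)--(0,3)--(3,3) (5,3)--(5,4)--(6,4);
\draw[ultra thick,red] (0,0)--(0,1) (3,3)--(5,3) (6,4)--(8,4)--(8,8);
\end{tikzpicture}
\caption{The paths $P_{2,3}$ (blue) and $P_{3,5}$ (dashed) for $n=8$. They share the $1+2+6$ red edges.}\label{fig:odd}
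\end{figure}

\section{Further research}\label{sec:open}

For endpoints other than $(n,n)$, Corollary~\ref{cor:sqrt} leaves a polynomial factor undetermined. In the plane, a family of doubled words can be followed by a family $\F_M$ with $j$ arcs. For $a\equiv b\pmod2$, this gives
$$\ev(a,b)\ge\max_j\ 2^j\binom{(a+b)/2-j}{(a-j)/2},$$
where $0\le j\le\min\{a,b\}$ and $j\equiv a\pmod2$.

\begin{problem}
Determine $\ev(a,b)$ for $a\ne b$. Is the above lower bound tight up to a constant factor?
\end{problem}

Theorem~\ref{thm:bound} bounds $k$-divisible families in $\LP(n,n)$ by $2^n$ for every $k\ge2$. For $k=4$ this is tight up to a factor of $2$: the words $u_1\dots u_n$ with $u_i\in\{01,10\}$ that have an even number of blocks $10$ form a $4$-divisible family of size $2^{n-1}$. For general $k$, restricting to words made of these blocks gives a question about binary codes with divisible distances, closely related to the problem of Frankl and Odlyzko~\cite{FO}.

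\begin{problem}
For $k=3$ and for $k\ge5$, find the exponential growth rate of the largest $k$-divisible family in $\LP(n,n)$.
\end{problem}

Finally, Theorem~\ref{thm:odd} and Shankar's upper bound still differ asymptotically by a factor of $2$.

\begin{problem}
Is it true that $\od(n)=(1/2+o(1))\,n^2$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BF} L. Babai and P. Frankl, {\em Linear Algebra Methods in Combinatorics}, Department of Computer Science, University of Chicago, 1992.

\bibitem{Ber} E. R. Berlekamp, On subsets with intersections of even cardinality, {\em Canad. Math. Bull.} 12 (1969), 471--474.

\bibitem{CT} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{FO} P. Frankl and A. M. Odlyzko, On subsets with cardinalities of intersections divisible by a fixed integer, {\em European J. Combin.} 4 (1983), 215--220.

\bibitem{Gra} J. E. Graver, Boolean designs and self-dual matroids, {\em Linear Algebra Appl.} 10 (1975), 111--128.

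\bibitem{Sha} U. Shankar, Oddtown and eventown theorems for lattice paths, preprint, arXiv:2607.23117 (2026).

\bibitem{SV} B. Sudakov and P. Vieira, Two remarks on eventown and oddtown problems, {\em SIAM J. Discrete Math.} 32 (2018), 280--295.

\bibitem{Var} A. Vardy, Trellis structure of codes, in {\em Handbook of Coding Theory} (V. S. Pless and W. C. Huffman, eds.), Elsevier, 1998.

\end{thebibliography}

\end{document}
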